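\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\op}[1]{\textnormal{\texttt{#1}}}

\title{A Simple Dynamic Piecewise-linear Index\\ via Local Greedy Rebuilding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertical $\eps$-cover of a set of $n$ integers is a sequence of line segments that predicts each key from its rank, up to an error of $\eps$. The main theorem of G\ae de, van der Hoog, Rotenberg and Stordalen (ESA 2025) states that a cover $F$ of at most $\frac32$ times the minimum size can be maintained in $O(\eps+\log^2 n)$ time per update, with indexing queries in $O(\eps+\log|F|)$ expected time.

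We give a short, self-contained proof with $O(\log^2 n)$ worst-case update time. All of the geometry reduces to finding the point where a sum of two nondecreasing functions becomes nonnegative. An update reruns the greedy algorithm on the keys of at most ten segments.

One clause of the theorem needs a correction. We obtain the stated bounds for membership, predecessor and range queries, and for rank queries up to an error of $\eps$. For \emph{exact} rank queries we need $O(\log n)$ time, and we prove that the stated bound is false on the word RAM.
\end{abstract}

\section{Introduction}

This paper revisits the worst-case maintenance of a piecewise-linear \emph{learned index}.

\paragraph{Indexing queries.}
A set $S$ of $n$ distinct integers, called \emph{keys}, undergoes insertions and deletions. Between updates we are asked the following about arbitrary integers $q$ and $q'$:
\begin{itemize}
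\item \op{member}$(q)$: whether $q\in S$;
\item \op{predecessor}$(q)$: the largest key smaller than $q$;
\item \op{rank}$(q)$: one plus the number of keys smaller than $q$;
\item \op{range}$(q,q')$: the keys in $[q,q']$, whose number we denote by $k$.
\end{itemize}

\paragraph{Dynamic piecewise-linear indices.}
Draw each key $s$ as the point $(\op{rank}(s),s)$. If a few line segments pass close to all these points, then a query can search the segments instead of the keys. This is the idea of the PGM index of Ferragina and Vinciguerra~\cite{FV}. The main theorem of G\ae de, van der Hoog, Rotenberg and Stordalen~\cite[Section~6]{GHRS} makes three claims about such a set of segments, a \emph{vertical $\eps$-cover} $F$:
\begin{enumerate}
\item $F$ can be maintained in $O(\eps+\log^2 n)$ time per update;
\item at all times, $F$ has at most $\frac32$ times the minimum number of segments;
\item queries take $O(\eps+\log|F|)$ expected time, plus $O(k)$ for a range.
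\end{enumerate}
Theirs is the only proof that we know of. It gives each segment a dynamic convex hull structure that supports splitting and joining. To decide whether two neighbouring segments can be merged, it tests two shifted hulls for intersection, through a case analysis on the slopes and positions of their edges. A second algorithm, with a second case analysis, extracts a separating line. Queries go through a separate structure of hashed pages. We ask:
\begin{quote}
``How much of this machinery do the guarantees need?''
\end{quote}

\paragraph{Contribution and organization.}
Section~\ref{sec:fit} replaces the hull algorithms with one binary search, which both maintains our tree and finds a best-fitting line. Section~\ref{sec:cover} maintains the cover in groups of three to five segments, each optimal for its own keys. Section~\ref{sec:index} answers queries with an ordinary hash table and concludes with the main result, Theorem~\ref{thm:main}. We never store a hull explicitly, split a tree, or test for intersection. Balanced search trees and hash tables are our only black boxes.

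We depart from~\cite{GHRS} on two points, which the appendices explain. The proof of Theorem~\ref{thm:main} depends on neither appendix.
\begin{itemize}
\item We do not prove the third claim for exact \op{rank} queries, because it is false on the word RAM (Appendix~\ref{app:rank}). The query in~\cite[Appendix~B]{GHRS} reads the rank off a segment, which gives only an estimate. We return an estimate within the claimed time, and the exact rank in $O(\log n)$ time. Everything else is proved in full, and the update time loses its $\eps$ term.
\item The invariant of~\cite{GHRS}, that no two neighbouring segments can be merged, implies a factor of $2$ but not $\frac32$ (Appendix~\ref{app:blocked}). Our groups do give $\frac32$.
\end{itemize}

\paragraph{Origin of the ideas.}
Representing a convex hull by the bridges in a balanced tree is due to Overmars and van Leeuwen~\cite{OvL}. G\ae de, G\o rtz, van der Hoog, Krogh and Rotenberg~\cite{GGHKR} showed how to work with the bridges alone, and with relative ranks. We reprove what we need of both papers. Our binary search is a form of the familiar simultaneous search in two sorted lists, which Kirkpatrick and Snoeyink~\cite{KS} developed for monotone functions in geometry. The greedy cover goes back to O'Rourke~\cite{OR} and is used in~\cite{FV}. Compton, Mitrovi\'c and Rubinfeld~\cite{CMR} maintain regions with a small optimum, each solved exactly, for dynamic interval scheduling; our groups apply that idea to covers. Hashing by value near the position that a segment predicts comes from~\cite{GHRS}.

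\section{Preliminaries}

We use a word RAM on which $\eps$ and every key fit in a word. We read $\log z$ as $\log_2(z+2)$. A \emph{run} is a set of keys that are consecutive in $S$. We identify a run $r_1<\dots<r_m$ with the points $(x,y)=(i,r_i)$, and translate these points horizontally when convenient.

\begin{definition}\label{def:cover}
Fix a positive integer $\eps$. A line $\ell$ \emph{covers} the run $r_1<\dots<r_m$ if it has slope at least $1$ and $|\ell(i)-r_i|\le\eps$ for all $i$. A \emph{segment} is a run together with a line that covers it. A \emph{vertical $\eps$-cover}, or simply \emph{cover}, of a run $R$ is a set of segments whose runs partition $R$. The minimum size of a cover of $R$ is $\opt(R)$.
\end{definition}

This spells out the sense in which segments are separated in the data structure and analysis of~\cite{GHRS}: each one serves its own interval of keys. Both there and here, the line may overshoot that interval by up to $\eps$ at the first and last rank.

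\begin{observation}\label{obs:sub}
A line that covers a run also covers its subruns. Hence $\opt(R')\le\opt(R)$ whenever $R'$ is a subrun of $R$.
\end{observation}

\section{Fitting a single segment to a run}\label{sec:fit}

We regard the tangents to a run as functions of their slope $\sigma$, and represent these functions by trees.

\begin{definition}
A \emph{slope tree} for $g\colon\mathbb R\to\mathbb R$ is a binary tree with a function $g_v$ for each node $v$, where the root has $g$. At a leaf, $g_v$ is affine. An inner node has a \emph{threshold} $t$, and $g_v$ agrees with the function of one child on $(-\infty,t)$ and with that of the other child on $[t,\infty)$. When walking down the tree, we can read the function of a leaf, or the pair $(t,g_v(t))$ of an inner node, in constant time.
\end{definition}

\begin{lemma}\label{lem:search}
Let $g_1,g_2$ be nondecreasing functions, given by slope trees of height at most $h$, where $h\ge1$. If $\sigma^*=\min\{\sigma : g_1(\sigma)+g_2(\sigma)\ge0\}$ exists, then we can compute it in $O(h)$ time.
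\end{lemma}

\begin{proof}
We keep an open interval $I=(a,b)$ with $a<\sigma^*\le b$, and in each tree a current node whose function agrees with $g_i$ on $I$. We start with $I=\mathbb R$ and the two roots. Until both nodes are leaves, we repeat the following step.
\begin{itemize}
\item If a current node has a threshold outside $I$, replace it by the child that applies on $I$.
\item Otherwise, let $t_1,t_2\in I$ be the two thresholds, where a leaf borrows the threshold of the other node. We can read $g_1(t_1)$ and $g_2(t_2)$. If their sum is nonnegative, then by monotonicity so is $g_1+g_2$ at $\max(t_1,t_2)$, and we set $b=\max(t_1,t_2)$. If their sum is negative, then so is $g_1+g_2$ at $\min(t_1,t_2)$, and we set $a=\min(t_1,t_2)$.
\end{itemize}
A step of the second kind leaves a threshold outside $I$, so the next step descends. We therefore reach two leaves in $O(h)$ steps. Now $g_1+g_2$ is affine on $I$ and negative on $(a,\sigma^*)$. If it has a zero in $I$, that zero is $\sigma^*$. Otherwise $\sigma^*=b$.
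\end{proof}

\paragraph{Tangents.}
The upper and lower tangents of slope $\sigma$ to a run $R$ have intercepts
\[
U_R(\sigma)=\max_{(x,y)\in R}(y-\sigma x)\qquad\text{and}\qquad L_R(\sigma)=\min_{(x,y)\in R}(y-\sigma x).
\]
Let $u_R(\sigma)$ be the smallest $x$ that attains the maximum, and $l_R(\sigma)$ the largest $x$ that attains the minimum. The function $U_R$ is convex with right derivative $-u_R$, and $L_R$ is concave with right derivative $-l_R$. So $-u_R$ and $l_R$ are nondecreasing, right-continuous step functions.

Suppose that $R$ consists of a run $A$ followed by a run $B$. Translate so that $x\le0$ on $A$ and $x\ge1$ on $B$; translations do not change $U_A-U_B$ or $L_A-L_B$. Then $U_A$ and $L_A$ are nondecreasing, while $-U_B$ and $-L_B$ increase with slope at least $1$. Hence $U_A-U_B$ has a unique zero $t^+$ and $L_A-L_B$ has a unique zero $t^-$. These are the slopes of the two common tangents, or \emph{bridges}, of $A$ and $B$, and
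\begin{equation}\label{eq:bridge}
(U_R,u_R)=\begin{cases}(U_B,u_B)&\text{for }\sigma<t^+,\\ (U_A,u_A)&\text{for }\sigma\ge t^+,\end{cases}
\qquad
(L_R,l_R)=\begin{cases}(L_A,l_A)&\text{for }\sigma<t^-,\\ (L_B,l_B)&\text{for }\sigma\ge t^-.\end{cases}
\end{equation}

\begin{definition}
A \emph{bridge tree} is a binary tree whose leaves hold the keys of a run, in order. An inner node whose children hold $A$ and $B$ stores $|A|$ and $|B|$, the slopes $t^+$ and $t^-$, and the two points with $x$-coordinates $u_A(t^+)$ and $l_B(t^-)$. It counts $x$-coordinates from its own first key.
\end{definition}

The record of a node thus depends only on its subtree. When walking down, we recover the coordinates used at the root by adding the sizes of the left subtrees that we skip. By~\eqref{eq:bridge}, a bridge tree on $R$ is a slope tree for each of $U_R$, $L_R$, $u_R$, $l_R$ and their negatives. Both of our geometric operations are now instances of Lemma~\ref{lem:search}.

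\begin{lemma}\label{lem:parent}
Given bridge trees of height at most $h$ on adjacent runs $A$ and $B$, we can compute the record of a common parent in $O(h)$ time, without modifying either tree.
\end{lemma}

\begin{proof}
Translate as above. Lemma~\ref{lem:search} gives $t^+$ from the pair $(U_A,-U_B)$, and $t^-$ from the pair $(L_A,-L_B)$. One descent in each tree then finds the two points.
\end{proof}

\begin{lemma}\label{lem:fit}
Given a bridge tree of height at most $h$ on a run $R$, we can find a line that covers $R$, or report that there is none, in $O(h)$ time.
\end{lemma}

\begin{proof}
For a single key, take the line of slope $1$ through its point. Let $|R|\ge2$. The line $y=\sigma x+c$ is within vertical distance $\eps$ of all points of $R$ if and only if
\[
U_R(\sigma)-\eps\le c\le L_R(\sigma)+\eps .
\]
So we minimise the convex function $U_R-L_R$, whose right derivative is $l_R-u_R$. Keys are distinct integers, so for $\sigma<1$ the value $y-\sigma x$ strictly increases along $R$, and the derivative is $1-|R|<0$. For large $\sigma$ it is $|R|-1>0$. Therefore $\sigma^*=\min\{\sigma: l_R(\sigma)-u_R(\sigma)\ge0\}$ exists, is at least $1$, and minimises $U_R-L_R$.

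Lemma~\ref{lem:search} gives $\sigma^*$ from the pair $(l_R,-u_R)$, and two descents give $U_R(\sigma^*)$ and $L_R(\sigma^*)$. If these differ by more than $2\eps$, no line covers $R$. Otherwise we return $y=\sigma^*x+U_R(\sigma^*)-\eps$.
\end{proof}

We have made no general position assumption. Every slope that we compute is $1$ or the slope between two input points. All numbers are therefore fractions of $O(1)$-word integers, and all comparisons are exact.

\section{Maintaining a cover by local rebuilding}\label{sec:cover}

We store all of $S$ in one bridge tree $T$, which is also a leaf-oriented AVL search tree. An insertion or deletion, with its rotations, changes the subtrees of $O(\log n)$ nodes. We recompute their records bottom-up by Lemma~\ref{lem:parent}, in $O(\log^2 n)$ time.

\begin{lemma}\label{lem:greedy}
Given $T$ and the first and last rank of a run $R$, we can compute a minimum cover of $R$ in $O(\opt(R)\log^2 n)$ time.
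\end{lemma}

\begin{proof}
We repeatedly remove the longest prefix that one line covers. By Observation~\ref{obs:sub} and induction on $j$, the $j$-th such prefix ends no earlier than the $j$-th run of any cover. So the result is a minimum cover. It remains to find one prefix in $O(\log^2 n)$ time.

We grow a bridge tree $P$ on a coverable prefix, starting from the first key. To \emph{try} a subtree $v$ of $T$ that starts right after $P$, we give $P$ and $v$ a temporary parent (Lemma~\ref{lem:parent}) and test it (Lemma~\ref{lem:fit}). If a line covers it, the try succeeds and the parent becomes the new $P$.

The keys of $R$ after the first form $O(\log n)$ subtrees of $T$, which we try from left to right. If all tries succeed, the prefix is $R$. Otherwise we stop at the first subtree $v$ that fails. While $v$ is not a leaf, we try its left child, and replace $v$ by its right child on success and by its left child on failure. Throughout, one line covers $P$ and no line covers $P\cup v$. So when $v$ is a leaf, $P$ is the longest coverable prefix.

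There are $O(\log n)$ tries. The height of $P$ is at most the height of $T$ plus the number of tries, so each try takes $O(\log n)$ time. At the end we discard the temporary nodes.
\end{proof}

We keep the segments of our cover $F$ in a balanced search tree $D$, ordered by first key. A segment stores its first key, its number of keys, and its line, with $x$ counted from its first key. Subtree sums in $D$ give the number of keys before a segment, and hence its absolute position, in $O(\log|F|)$ time.

\begin{theorem}\label{thm:cover}
A cover $F$ of $S$ with $|F|\le\frac32\opt(S)$ can be maintained in $O(\log^2 n)$ worst-case time per update.
\end{theorem}

\begin{proof}
We divide $F$ into \emph{groups} of consecutive segments, by marking the first segment of each group. The invariant is:
\begin{quote}
Every group is a minimum cover of its own keys. It has at most five segments, and at least three unless it is the only group.
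\end{quote}

\emph{Size.} Let there be $g$ groups. If $g\le1$, then $F$ is a minimum cover. Otherwise $g\le|F|/3$. Cutting a minimum cover of $S$ at the $g-1$ group boundaries gives a cover for the keys of each group, with at most $\opt(S)+g-1$ segments in total. Since each group is a minimum cover,
\[
|F|\le\opt(S)+g-1<\opt(S)+|F|/3,
\]
and so $|F|<\frac32\opt(S)$.

\emph{Updates.} To insert or delete $s$, we first update $T$, and stop if $S$ has not changed. Let $G$ be the last group whose first key is at most $s$, or the first group if there is no such group. (If $S$ was empty, $G$ is empty.) Let $G'$ be a group adjacent to $G$, if there is one. Let $R$ consist of the keys of $G$ and $G'$, with $s$ added or removed. Then $R$ is a run of the new set, and $D$ gives its ranks. The keys of every group other than $G$ still form a run, of which that group is still a minimum cover.

The groups $G$ and $G'$ had at most ten runs. The update cuts at most one of them in two and adds at most one new key, so $\opt(R)\le12$. By Lemma~\ref{lem:greedy}, we can replace $G$ and $G'$ by a minimum cover of $R$ in $O(\log^2 n)$ time, including $O(1)$ updates to $D$.

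If $G'$ exists, its keys form a subrun of $R$, so $\opt(R)\ge|G'|\ge3$. Hence, if there are fewer than three new segments, they are all of $F$ and form one group. Otherwise we divide them into groups of three, and add the at most two remaining segments to the last group. Each new group is a minimum cover of its keys, since a smaller one would give a smaller cover of $R$. This restores the invariant.
\end{proof}

\section{From the cover to indexing queries}\label{sec:index}

\paragraph{The data structure.}
We link the leaves of $T$ in a sorted doubly linked list. A hash table with chaining and a universal hash function~\cite{CW} maps each key to its leaf, in $O(1)$ expected time per lookup. Updating the table takes $O(1)$ worst-case time: $T$ tells us whether the key is present, each leaf points to its entry in a doubly linked chain, and resizing is spread over the updates in the standard way~\cite{Ov}.

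\paragraph{The queries.}
The cover locates the predecessor up to $2\eps$ positions. The hash table then gives us a leaf from which to walk.

\begin{lemma}\label{lem:near}
Let $\ell$ cover the run $r_1<\dots<r_m$, let $q>r_1$, and let $r_p$ be the largest key of the run that is smaller than $q$. Let $j$ be the largest index in $\{1,\dots,m\}$ with $\ell(j)+\eps<q$, or $j=1$ if there is none. Then $j\le p\le j+2\eps$.
\end{lemma}

\begin{proof}
In both cases $r_j<q$, so $j\le p$. If $j+2\eps<i\le m$, then $r_i\ge\ell(i)-\eps\ge\ell(j+1)+\eps\ge q$, by the bound on the slope and the choice of $j$.
\end{proof}

\begin{theorem}\label{thm:main}
For every positive integer $\eps$, a vertical $\eps$-cover $F$ of a dynamic set of $n$ distinct integers can be maintained in $O(n)$ space and $O(\log^2 n)$ worst-case time per update, such that $|F|\le\frac32|F'|$ for every vertical $\eps$-cover $F'$. The data structure answers
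\begin{itemize}
\item \op{member} and \op{predecessor} in $O(\eps+\log|F|)$ expected time,
\item \op{range} in $O(\eps+\log|F|+k)$ expected time, where $k$ is the output size, and
\item \op{rank} up to an additive error of $\eps$ in $O(\log|F|)$ time, and exactly in $O(\log n)$ time.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:cover} maintains $F$, and all our structures have linear size. A \op{member} query is one lookup. An exact \op{rank} query is one descent in $T$.

For the other queries, we find in $D$ the last segment whose first key is smaller than $q$. If there is none, then $q$ has rank $1$ and no predecessor. Otherwise we apply Lemma~\ref{lem:near} to this segment, computing $j$ with one division. The predecessor of $q$ is $r_p$. If $d$ keys precede the segment, then $\op{rank}(q)=d+p+1$, which is within $\eps$ of $d+j+\eps+1$.

To find $r_p$, we look up the at most $2\eps+1$ integers within distance $\eps$ of $\ell(j)$. One of them is $r_j$. So the largest key below $q$ that we find lies in $[r_j,r_p]$, and at most $2\eps$ steps along the list lead from it to $r_p$. For \op{range}$(q,q')$ we continue along the list until we pass $q'$, starting at the head of the list if $q$ has no predecessor.
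\end{proof}

\section{Conclusion}

One binary search and a local use of the greedy algorithm suffice for a dynamic piecewise-linear index with worst-case guarantees. The constant $\frac32$ plays no special role. For any $c\ge2$, groups of $c$ to $2c-1$ segments give the factor $c/(c-1)$ with $O(c\log^2 n)$ update time, by the same proof.

Our exact \op{rank} query meets the bound $O(\eps+\log|F|)$ when $\eps=\Omega(\log n)$ or $|F|=n^{\Omega(1)}$. For constant $\eps$ and $|F|$, a gap remains between Theorem~\ref{thm:main} and the lower bound of Appendix~\ref{app:rank}.

\appendix

\section{A lower bound for exact rank queries}\label{app:rank}

Let $\eps=1$ and suppose that one line covers $S$. Then $|F|\le\frac32$, so the theorem as stated in~\cite{GHRS} would give exact ranks in $O(1)$ expected time with $O(\log^2 n)$ update time. We show that no data structure achieves this.\footnote{The model of computation is left implicit in~\cite{GHRS}. With unit-cost arithmetic and shifts on unbounded integers, the clause holds trivially. Take a power of two $\beta$ larger than the universe size plus one, and maintain $X=\sum_{s\in S}\beta^s$. The number of keys below $q$ is then $(X\bmod\beta^q)\bmod(\beta-1)$.}

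In the \emph{coloured predecessor game}, Alice holds $x\in\{1,\dots,2^b\}$. Bob holds a set $Y\subseteq\{1,\dots,2^b\}$ of at most $m$ elements, each coloured $0$ or $1$. They must compute the colour $c(x)$ of the largest $y\in Y$ with $y\le x$, where $c(x)=0$ if there is no such $y$. We use the following known bound.

\begin{theorem}[{\cite[Section~1.3]{PT}; see also~\cite{SV}}]\label{thm:PT}
Let $b$ be a perfect square and $m=2^{\sqrt b}$. Consider a randomised protocol for the coloured predecessor game with error probability at most $\frac13$, in which Alice's messages have $O(\sqrt b)$ bits and Bob's have $O(b)$ bits. It needs $\Omega(\log b/\log\log b)$ rounds.
\end{theorem}

This is the communication form of bound~(1) in~\cite{PT}, for $m$ keys of $b$ bits, word length $b$, and space $m^2$. We may allow public coins: by Newman's theorem~\cite{Newman}, one message of $O(\log(mb))$ bits replaces them, at an arbitrarily small constant increase in the error.

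\begin{theorem}
On a word RAM with $\Theta(\log n)$-bit words, every data structure with $(\log n)^{O(1)}$ expected time per update needs $\Omega(\log\log n/\log\log\log n)$ expected time for exact \op{rank} queries. This holds even if $S$ has a vertical $1$-cover of size one at all times.
\end{theorem}

\begin{proof}
We turn a data structure with expected query time $t$ into a protocol with $O(t)$ rounds. Using public coins, both players build the same copy of the structure by inserting $2,4,\dots,2^{b+1}$ in order.

\emph{Encoding the colours.} Bob visits the at most $m$ positions $y$ with $c(y)\ne c(y-1)$, in increasing order. In his copy, he inserts $2y-1$ if $c(y)=1$, and deletes $2y$ if $c(y)=0$. Insertions and deletions alternate, starting with an insertion. Hence a key $2z$ always has rank $z$ or $z+1$, and an inserted key $2y-1$ has rank $y$. So at all times $n=\Theta(2^b)$, and the line $i\mapsto2i-1$ covers $S$ with $\eps=1$. At the end,
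\[
\op{rank}(2x+1)=x+1+c(x).
\]

\emph{Simulating the query.} As in the standard reduction from dynamic to static problems~\cite{PT}, we use that the two copies differ in few memory cells. By Markov's inequality, with probability at least $0.9$ Bob has changed at most $M=m\,b^{O(1)}$ cells. In that case, with probability at least $0.9$, a public random function from addresses to $\{1,\dots,10M^2\}$ is injective on the changed cells.

Alice now runs $\op{rank}(2x+1)$ on Bob's copy. When she first needs a cell, she sends the hash of its address, which has $O(\log M)=O(\sqrt b)$ bits. Bob replies with the address and contents of the changed cell with that hash, if there is one, in $O(b)$ bits. If he does not name her address, the cell is unchanged and she reads it from her own copy. She gives up after $10t$ steps, which a correct simulation exceeds with probability at most $0.1$.

The protocol computes $c(x)$ in $O(t)$ rounds with error probability at most $0.3$. By Theorem~\ref{thm:PT}, $t=\Omega(\log b/\log\log b)$, and $b=\Theta(\log n)$.
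\end{proof}

\section{A remark on unmergeable neighbours}\label{app:blocked}

The algorithm of~\cite{GHRS} ensures that no line covers the union of two neighbouring runs of $F$. This implies $|F|\le2\opt(S)-1$, as in the analogous lemma for strings by Bille et al.~\cite{Bille}. It does not imply $|F|\le\frac32\opt(S)$, as the following example shows.

If a line covers three consecutive keys, then the two gaps between them differ by at most $4\eps$. Let $S$ consist of three blocks of four consecutive integers, with gaps of $4\eps+2$ between the blocks. Then $\opt(S)\le3$. Now partition $S$ into runs of sizes $3,2,2,2,3$. Each run lies on a line of slope at least $1$. The union of any two neighbouring runs contains three consecutive keys with gaps $1$ and $4\eps+2$, so no line covers it. Yet this cover has $5>\frac32\cdot3$ segments.

\end{document}
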